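\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{The number of arcs in the zero distribution of complex orthogonal polynomials with a monomial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the orthogonal polynomials for the weight $e^{-nV(z)}$, $V(z)=-iz^d/d$, on a contour joining two sectors of decay that are $k$ steps apart. Huybrechs, Kuijlaars and Lejon asked whether the limiting zero distribution is always supported on one arc. We prove that the number of arcs is comparable to $\min(k,d/k)$ for all $d$ and $k$, and that it is asymptotic to $k-\sqrt{(k^2-2d/\pi^2)_+}$ whenever this minimum tends to infinity. The largest number of arcs in degree $d$ is therefore asymptotic to $\sqrt{2d}/\pi$. We also locate the gaps between the arcs, and we show that the short arcs converge to the Szeg\H{o} curve after a change of variable.
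\end{abstract}

\section{Introduction}

This paper is about the zeros of polynomials $P_n$ that satisfy the non-hermitian orthogonality relations
\begin{equation}\label{orth}
\int_\Gamma z^jP_n(z)e^{-nV(z)}\,dz=0,\qquad j=0,\dots,n-1 .
\end{equation}
Here $V$ is a polynomial of degree $d\ge2$. Its real part tends to $+\infty$ in $d$ sectors $S_1,\dots,S_d$, listed counterclockwise, and to $-\infty$ in the $d$ complementary sectors. The contour $\Gamma$ belongs to the class $\mathcal T_{i,j}$ of contours that run from infinity in $S_i$ to infinity in $S_j$.

As $n\to\infty$, the normalized zero counting measures converge to a probability measure whose support $\cS$ is a finite union of disjoint, piecewise analytic arcs. This follows from a theorem of Gonchar and Rakhmanov \cite{GR} and the existence theorem of Kuijlaars and Silva \cite{KS}, which builds on \cite{Rak}; see \cite{Ber,BM} for another approach. The number of arcs fixes the genus of the spectral curve, and with it the form of the finer asymptotics. The general theory says only that it lies between $1$ and $d-1$. It has been determined for cubic and quartic families \cite{AMM,BT,BDY,BGM,HKL}. In arbitrary degree, the regular regimes with a given number of arcs are open \cite{BBGMT}, and the partition function has a full expansion if one assumes the regular one cut case \cite{GKL}.

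We study the monomial
\begin{equation}\label{mono}
V(z)=-\frac{iz^d}{d}.
\end{equation}
Up to a dilation, the $P_n$ are then the orthogonal polynomials for the fixed weight $e^{iz^d}$, which arise in Gaussian quadrature for oscillatory integrals with a stationary point \cite{DH}. Dea\~no, Huybrechs and Kuijlaars \cite{DHK} proved that $\cS$ is one arc for $d=3$. Huybrechs, Kuijlaars and Lejon \cite{HKL} proved the same for $d=5$. They posed the problem of describing the arcs in higher degree, and asked in particular whether there is one arc for every $d$ and every class of contours that is symmetric in the imaginary axis.

By rotational symmetry, the number of arcs (that is, of components of $\cS$) depends only on $d$ and on
\[
k=\min(|i-j|,\,d-|i-j|),\qquad 1\le k\le d/2 .
\]
We denote it by $N(d,k)$. For odd $d$, every value of $k$ is represented by a class that is symmetric in the imaginary axis. Our main result is the following.

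\begin{theorem}[Number of arcs]\label{thm1}
Let $\ell=\min(k,d/k)$.
\begin{enumerate}
\item[\rm(a)] There are absolute constants $c,C>0$ such that $c\ell\le N(d,k)\le C\ell$ for all $d$ and $k$.
\item[\rm(b)] As $\ell\to\infty$, uniformly in $d$ and $k$,
\begin{equation}\label{law}
N(d,k)=(1+o(1))\left(k-\sqrt{\Big(k^2-\frac{2d}{\pi^2}\Big)_+}\,\right).
\end{equation}
\item[\rm(c)] As $d\to\infty$, we have $\max_kN(d,k)=(1+o(1))\sqrt{2d}/\pi$.
\end{enumerate}
\end{theorem}

So the question of \cite{HKL} has a negative answer, and the number of arcs is not even bounded. There is a transition at $k=\sqrt{2d}/\pi$. Below it there are about $k$ arcs. Above it their number decreases, and it is close to $d/(\pi^2k)$ for $\sqrt d\ll k\ll d$.

To describe the arcs themselves, put
\begin{equation}\label{norm}
\theta=\frac{\pi k}{d},\qquad a=de^{i\theta},\qquad b=d\sin\theta,\qquad m=\sqrt b,\qquad F(z)=(z/a)^d .
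\end{equation}
Note that $2k\le b\le\pi k$. After a rotation and a dilation we may assume, as we do from now on, that $V=2F/m$ and that $\Gamma$ joins the sectors with axes $\arg z=\pm\theta$. Let $J$ be the segment $[\bar a,a]$, and let $r(z)$ be the distance from $z$ to $\{a,\bar a\}$. Put
\[
R(z)=\sqrt{b^2-(\Im z)^2}\quad(z\in J),\qquad R_1=\min(b,\sqrt{2d}).
\]
For $\theta<\pi/2$ and $0<j<k$, the ray $\arg z=-\theta+2\pi j/d$ meets $J$ in a point $z_j$. The function $F$ is positive on this ray. Let $\omega_j$ be the point of the ray at which $F=m/R(z_j)$.

\begin{theorem}[Shape of the arcs]\label{thm2}
There are absolute constants $k_0$ and $C$ for which {\rm(a)} holds. Statements {\rm(b)} and {\rm(c)} hold for every fixed $\eta\in(0,\frac12)$ when $\ell$ is large enough, with limits taken as $\ell\to\infty$.
\begin{enumerate}
\item[\rm(a)] If $k\ge k_0$, every $z\in\cS$ lies within distance $C\log(2+r(z))$ of $J$.
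\item[\rm(b)] No arc of $\cS$ has an endpoint $z$ with $b^2-(\Im z)^2\ge2(1+\eta)^2d$.
\item[\rm(c)] If $\eta R_1\le R(z_j)\le(1-\eta)R_1$, then exactly two endpoints of arcs lie within distance $1$ of $\omega_j$, and they lie within distance $o(1)$. An analytic arc, which is a component of $\cS$, joins one of them to an endpoint near $\omega_{j+1}$. Its image under $F/F(\omega_j)$ tends in the Hausdorff metric to the Szeg\H{o} curve $\{\xi:|\xi e^{1-\xi}|=1,\ |\xi|\le1\}$.
\end{enumerate}
\end{theorem}

The picture behind these results is as follows. For large $d$ the external field is negligible inside the circle $|z|=d$, and $\cS$ would like to be the segment $J$. Near the circle the field acts as a wall. The position of the wall depends on the density of zeros, and the wall obstructs part of the segment. Where $\cS$ is pressed against the wall, it breaks once in every period of $F$.

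We have not computed the constants. For bounded $\ell$ our results bound $N(d,k)$ independently of $d$, but do not give its value. This applies in particular to the quadrature contours of \cite{DH}, for which $k=\lfloor d/2\rfloor$.

The proofs in \cite{DHK,HKL} start from an explicit quadratic differential, and none is available here. In Section \ref{s2} we encode the $S$-curve as a map into a tripod. In Section \ref{s3} we compare this map with an explicit one. In Section \ref{s4} we show that the displacement of $\cS$ from $J$ is governed by an obstacle problem, which we solve in closed form. In Section \ref{s5} a discrete maximum principle shows that a gap opens in every period inside the contact set. Theorem \ref{thm1} is deduced in Section \ref{s6}.

Some ingredients are borrowed. The subharmonicity of the distance between two harmonic maps into a tree goes back to Gromov and Schoen \cite{GS}; see \cite{GW} for its use with meromorphic quadratic differentials. The differential inequalities in Lemma \ref{tripod} are those of the segregation problems of Conti, Terracini and Verzini \cite{CTV}. The curve in Theorem \ref{thm2}(c) is from \cite{Sze}, and its opening into an arc is familiar from Laguerre polynomials with negative parameter \cite{KM}.

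\section{Preliminaries}\label{s2}

We write $B(z,s)$ for discs, $\partial=\partial/\partial z$, and $U^\mu(z)=-\int\log|z-s|\,d\mu(s)$. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$, as well as $c$ and $C$, never depend on $d$ or $k$. For standard potential theory we refer to \cite{Ran}.

\subsection{The $S$-curve and the tripod}

Let $\mathcal E(\Gamma)$ be the minimum of $\int(U^\sigma+\Re V)\,d\sigma$ over probability measures $\sigma$ on $\Gamma$, and let $\mu_\Gamma$ be the unique minimizer. We use the following result; see \cite[Theorems 2.3 and 2.4]{KS} and \cite{GR}.

\begin{theorem}\label{KS}
There is a contour $\Gamma$ that maximizes $\mathcal E$ in the given class. The support $\cS$ of $\mu_\Gamma$ is compact and is a finite union of analytic arcs. Outside $\cS$, the function $\big(\frac12V'(z)-\int\frac{d\mu_\Gamma(s)}{z-s}\big)^2$ agrees with a polynomial. The normalized zero counting measures of $P_n$ converge weakly to $\mu_\Gamma$.
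\end{theorem}

We may take $\Gamma$ to be simple. Indeed, it contains a simple contour of the same class, and this contour carries $\mu_\Gamma$, since otherwise it would have larger energy. Let $\lambda$ be the value of $U^{\mu_\Gamma}+\frac12\Re V$ on $\cS$, and put
\begin{equation}\label{gh}
g=m(\lambda-U^{\mu_\Gamma}),\qquad h=\Re F-g,\qquad Q=(2\partial h)^2 .
\end{equation}
Then $Q$ is a polynomial. The function $h$ is superharmonic and locally Lipschitz, and the variational conditions say that $h=0$ on $\cS$ and $h\ge0$ on $\Gamma$.

Give colour $0$ to the set $\{h>0\}$. The contour $\Gamma$ splits $\{h<0\}$ into two parts. Give colour $2$ to the part on the side of the $k$ complementary sectors in $|\arg z|<\theta$, and colour $1$ to the other part. Let $u_i$ equal $|h|$ on the set of colour $i$, and zero elsewhere. Then $u=(u_0,u_1,u_2)$ is a continuous map into the \emph{tripod}, the union of the three nonnegative coordinate half-axes (the \emph{legs}), with distance $\sum_i|u_i-v_i|$. Put
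\[
\hat u_i=u_i-\sum_{j\ne i}u_j,\qquad H=\hat u_2=u_2-u_0-u_1,
\]
and note that $\hat u_0=h$.

\begin{lemma}\label{tripod}
Each $\hat u_i$ is superharmonic and satisfies $(2\partial\hat u_i)^2=Q$ almost everywhere. Its Riesz measure $\mu_i=-\Delta\hat u_i/2\pi$ is $\pi^{-1}|Q|^{1/2}|dz|$ on the arcs that separate the other two colours. These arcs can end only at zeros of $Q$ or at infinity, and $\{h=0\}$ contains no closed curve.

The endpoints of the arcs of $\cS$ are the zeros of $Q$ of odd order, and they lie in the support of $\nu:=\mu_2$.
\end{lemma}

\begin{proof}
Suppose $h(z_0)=0$ and $Q(z_0)\ne0$, and let $f=\Re\int_{z_0}^zQ^{1/2}$. Near $z_0$ we have $\nabla h=\pm\nabla f$, so $h$ is a concave function of $f$ with slopes $\pm1$. If $z_0\notin\cS$, then $h=\pm f$, and the arc $f=0$ separates colour $0$ from another colour. If $z_0\in\cS$, then $h=-|f|$, and the arc separates colours $1$ and $2$ because $\Gamma$ is simple. In both cases $\hat u_i=\pm f$ for the two colours that are present, and $\hat u_i=-|f|$ for the third. The finitely many zeros of $Q$ are removable, and the assertions about $\hat u_i$ and $\mu_i$ follow.

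It follows also that each $u_i=-\frac12\sum_{j\ne i}\hat u_j$ is subharmonic. Hence $|h|$ cannot vanish on a closed curve. At a point of $\cS\subset\Gamma$ either one or two analytic arcs of $\cS$ meet, and $2\partial h$ changes sign across each of them. This identifies the endpoints. Outside $\supp\nu$, $Q$ is the square of the analytic function $2\partial H$.
\end{proof}

\subsection{Local estimates}

\begin{lemma}\label{tools}
\begin{enumerate}
\item[\rm(a)] If $z\in\supp\mu_i$ and $|Q|^{1/2}\ge A>0$ on $B(z,s)$, then $\mu_i(B(z,s))\ge As/\pi$.
\item[\rm(b)] Let $P$ and $f$ be analytic on $B(z,2s)$, with $|f|\le1$. If $P=(f+E)^2$ almost everywhere and the mean of $|E|$ is at most $\eps\le1$, then $|P-f^2|\lesssim\eps$ on $B(z,s)$.
\item[\rm(c)] If a subharmonic or superharmonic function has oscillation at most $\eps$ on $B(z,4)$, then on $B(z,2)$ its Riesz mass and the $L^1$ norm of its gradient are $O(\eps)$.
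\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the arc of $\supp\mu_i$ through $z$ has to leave the disc. For (b), apply the mean value inequality to the subharmonic function $|P-f^2|^{1/2}\le(2|E|)^{1/2}+|E|$. Part (c) follows from Jensen's formula and the Riesz decomposition.
\end{proof}

The next lemma describes a small gap near a saddle point. Put $\beta(p)=\frac12p\log(1/p)$, with $\beta(0)=0$.

\begin{lemma}\label{saddle}
Let $A>0$, and suppose that $H/A=\Re\Phi+U^\sigma$ on $B(z_0,1)$. Here $\Phi$ is analytic with $|\Phi'(z)|\asymp|z-z_0|$, and $\sigma$ is a positive measure on $B(z_0,\frac14)$ of sufficiently small mass $p>0$. Then $Q$ has exactly two zeros in $B(z_0,\frac12)$. They are simple, they are joined by $\supp\sigma$, and
\[
\Re\Phi(z_0)=-\beta(p)+O(p).
\]
\end{lemma}

\begin{proof}
Take $z_0=0$. We have $Q/A^2-(\Phi')^2=O(p)$ on $|z|=\frac12$, and hence inside this circle. So $Q$ has two zeros there, counted with multiplicity, and both are $O(\sqrt p)$. By Lemma \ref{tripod}, each component of $\supp\sigma$ is a tree whose leaves are zeros of $Q$. The two zeros are therefore distinct, and $\supp\sigma$ is an arc between them.

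The density of $\sigma$ is comparable to $|z|$ where $|z|\ge C\sqrt p$. Since the total mass is $p$, the arc lies in a disc $B(0,C'\sqrt p)$. Take $z$ with $|z|=2C'\sqrt p$. Then $H(z)/A=O(p)$, because $H$ vanishes on the arc and $|\nabla H|=|Q|^{1/2}$. Also $U^\sigma(z)=\beta(p)+O(p)$ and $\Phi(z)=\Phi(0)+O(p)$.
\end{proof}

Finally we recall an inequality of Beurling \cite[p.~95]{Beu}; see also \cite[Lemma 2.1]{NRS}. Let $\varphi\ge0$ be continuous and subharmonic in $|z|\le s_2$, and suppose it has a zero on $|z|=s$ for each $s$ in a set $E\subset(s_1,s_2)$. Then
\begin{equation}\label{beurling}
\max_{|z|=s_1}\varphi\le2\exp\Big(-\frac12\int_E\frac{ds}{s}\Big)\max_{|z|=s_2}\varphi .
\end{equation}

\section{Proof of Theorem \ref{thm2}(a)}\label{s3}

\subsection{Introduction}

In Sections \ref{s3}--\ref{s5} we assume that $k$, and hence $b$, exceeds a large absolute constant. Write $z-\Re a=X=x+iy$. Let $\Sigma=\{x=0,\ |y|\ge b\}$ and $\Omega=\mathbb C\setminus\Sigma$. On $\Omega$ we define
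\[
R=\sqrt{b^2+X^2}\quad(\Re R>0),\qquad q=\frac mR,\qquad\rho=|q|,\qquad G=m\log\Big|\frac{X+R}{b}\Big| .
\]
This extends the earlier definition of $R$. The function $G$ is harmonic, it has the sign of $x$, and $2\partial G=q$. Both $q$ and $G$ change sign across $\Sigma$, and $|G|/m$ is the Green function of the complement of $J$. Let $\delta(z)$ be the distance to $J$. We have $\rho\le r^{-1/2}$, $|q'|\le\rho/r$, and
\begin{equation}\label{sizes}
\rho\asymp r^{-1/2},\quad|G|\asymp\rho\delta\quad(r\le3b);\qquad
\rho\asymp m/r,\quad|G|\asymp m\log(r/b)\quad(r\ge3b).
\end{equation}

We use the rhombi $\Lambda_s=\{|x|<s(b-|y|)\}$. In $\Lambda_{1/2}$ we have $q=\rho(1+O(|x|/r))$ and $G=\rho x(1+O(|x|/r))$. In the left half of $\Lambda_{1/2}$,
\[
|z|^2-d^2=-(b^2-y^2)+x^2-2d|x|\cos\theta\le-\tfrac34(b^2-y^2)-2d|x|\cos\theta,
\]
and $b^2-y^2\ge2d|x|\sin\theta$. Since $\log|F|\le(|z|^2-d^2)/2d$, we get
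\begin{equation}\label{Fsmall}
|F|\le e^{-3|x|/4}\qquad\text{in }\Lambda_{1/2}\cap\{x\le0\}.
\end{equation}

\subsection{A comparison map}

Choose a smooth $\chi:\Omega\to[-1,1]$ that equals $1$ on $\{x>0\}\cup\Lambda_{1/3}$ and $-1$ on $\{x<0\}\setminus\Lambda_{1/2}$, with $j$th derivatives $O(r^{-j})$ for $j=1,2$. Put
\[
\gamma=G+20\,\Re q\,\log(1/\rho),\qquad\widetilde H=\gamma-\chi\Re F .
\]
Then $\sgn(x)\widetilde H$ is smooth across $\Sigma\setminus\{a,\bar a\}$. Since $\Delta\gamma=-40|q'/q|^2\Re q$, estimate \eqref{Fsmall} gives $|\Delta\widetilde H|\lesssim\rho/r^2$ for $r\ge1$.

Fix a large absolute constant $r_0$, and consider the zeros of $\widetilde H$ with $r\ge r_0/2$. Where $|\gamma|\le9\rho$, we have $\delta\lesssim\log r$ by \eqref{sizes}, and so $x=-20\log(1/\rho)+O(1)$. There $F$ and $F'$ are $O(\rho^{15})$, and $\partial_x\widetilde H\ge\rho/2$. The zeros in this region thus form a graph $\widetilde\cS$ over the $y$-axis, which joins the two discs $\{r\le r_0\}$. At any other zero with $r\le3b$ we have $|F|\ge9\rho$. Then $\chi=\pm1$ nearby, $|F'|\ge|F|/4$ and $|\nabla\gamma|\le5\rho/4$. Hence
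\begin{equation}\label{grad}
|\nabla\widetilde H|\ge\rho/2\qquad\text{on }\{\widetilde H=0,\ r_0\le r\le3b\}.
\end{equation}

On $\{r>r_0\}$ let $\tilde h=-\widetilde H$ to the right of $\widetilde\cS\cup\Sigma$, and $\tilde h=\widetilde H$ to the left. Then $\tilde h=-|\widetilde H|$ near $\widetilde\cS$, and $\tilde h$ is smooth elsewhere. It is positive on the radial half-lines from $a$ and $\bar a$ to infinity, since there $F\ge1+r$ and $|\gamma|\lesssim\sqrt r$. These half-lines, the two discs and $\widetilde\cS$ split the plane into two parts. We use them to turn $\tilde h$ into a map into the tripod, in the same way as $\Gamma$ was used for $h$. Multiply this map by a smooth cutoff that vanishes near $\{r\le r_0\}$ and equals $1$ for $r\ge2r_0$, and call the result $v$.

Near each point, $v$ takes its values in two legs $i,j$. The function $f=v_i-v_j$ is smooth there, and
\begin{equation}\label{tension}
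|\Delta f|\le\tau:=C\rho\,r^{-2}\,\mathbf 1_{\{r\ge r_0\}} .
\end{equation}
For $r>2r_0$ we have $f=\pm\widetilde H$. In $\Lambda_{1/3}\cap\{r>2r_0\}$ only colour $1$ occurs to the left of $\widetilde\cS$, and only colours $0$ and $2$ occur to its right. Thus $\hat v_2=\widetilde H$ there.

\subsection{Lemma on the distance between the two maps}

Put $\bar r=2+\min(r,b)$ and $\kappa=\bar r^{-1/2}\log\bar r$.

\begin{lemma}\label{distance}
The distance $D=\sum_i|u_i-v_i|$ satisfies $D\lesssim\kappa$ in $\mathbb C$.
\end{lemma}

\begin{proof}
\emph{Step 1: $D$ is almost subharmonic.} Near a given point let $i,j,f$ be as in \eqref{tension}, and let $l$ be the third leg. Then
\[
D=|u_i-u_j-f|+u_l=\max(-\hat u_j-f,\,-\hat u_i+f).
\]
By Lemma \ref{tripod}, $\Delta D+\tau$ is a positive measure.

Near infinity, $h$ and $\tilde h$ are positive on the axes of the sectors $S_1,\dots,S_d$. Between two consecutive axes their negative sets have the same colour. So $D=|h-\tilde h|$ there, and $D$ has a finite limit at infinity. Comparing growth at infinity, we find that the mass of $\Delta D+\tau$ is at most $\int\tau\lesssim1$.

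Call a point with $2r_0<r\le3b$ \emph{bad} if $f=0$ and $u_l>0$ there. Near a bad point $D=u_l+|f|$, with $u_l$ harmonic. So $\Delta D+\tau\ge2|\nabla f|\,|dz|$ on the arcs of bad points. By \eqref{grad},
\begin{equation}\label{bad}
\int_{\text{bad points}}\rho\,|dz|\lesssim1 .
\end{equation}

\emph{Step 2: $D$ has many zeros.} Let $T=(z-a)/(z-\bar a)$ and $t=\log|T|$. For $1\le|t|\le\log(b/2r_0)$, the level set of $t$ is a circle in $\{2r_0<r\le3b\}$ that meets $\Sigma$ once. Suppose that it contains neither a bad point nor a zero of $D$. At each of its points in $\Omega$, the function $\widetilde H$ is a local coordinate on the legs used by $v$. The path from $v(z)$ to $u(z)$ starts either in the increasing or in the decreasing direction of this coordinate. As there are no bad points, this alternative is locally constant. But it is reversed when we cross $\Sigma$, and we cross $\Sigma$ exactly once. This is impossible.

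Since $|\nabla t|\le2/r\lesssim\rho$ at bad points, \eqref{bad} shows that the values of $t$ at bad points form a set of bounded measure. So $D$ has a zero on the level circle of every $t\in[-\log b,\log b]$ outside a set of bounded measure.

\emph{Step 3: summation over scales.} Given $\eps>0$, choose a smoothly bounded compact neighbourhood $Z$ of $\{D=0\}$ in the Riemann sphere, on which $D\le\eps$. The function $\tau$ is supported in $|t|\le\log b$. For an integer $n$, let $\tau_n$ be its restriction to $n\le t<n+1$. Let $D_n\ge0$ be the solution of $\Delta D_n=-\tau_n$ outside $Z$, with $D_n=0$ on $Z$. Then $D\le\eps+\sum_nD_n$.

The function $D_n$ is subharmonic outside the band $n\le t\le n+1$, and it attains its maximum $M_n$ on that band. By Step 2 and \eqref{beurling}, applied in the variables $T$ and $1/T$,
\begin{equation}\label{decay}
D_n\le Ce^{-|t-n|/2}M_n\qquad(|t|\le\log b).
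\end{equation}
Suppose $n\le0$, and fix an absolute constant $M\ge2$ with $Ce^{-M/2}\le\frac12$. In the disc $\{t<n+M\}$, the function $D_n$ is at most $M_n/2$ plus the Green potential of $\tau_n$ for that disc. This potential is $O(b^{-1/2}e^{|n|/2})$. To see this, use $r\asymp be^{-|t|}$ for $|t|\ge1$; for $|t|\le1$, the density of $\tau$ in the $T$-plane is $O(b^{-1/2}/|T-1|)$. Hence $M_n\lesssim b^{-1/2}e^{|n|/2}$, and the same argument applies to $n>0$. Letting $\eps\to0$, we obtain for $|t|\le\log b$
\[
D\lesssim b^{-1/2}\sum_{|n|\le1+\log b}e^{(|n|-|t-n|)/2}\lesssim b^{-1/2}e^{|t|/2}(1+\log b-|t|).
\]
This is $O(\kappa)$, because $\bar r\asymp be^{-|t|}$. In the two discs $|t|>\log b$, the function $D$ is subharmonic, and the maximum principle applies.
\end{proof}

\subsection{Localization of the support}

By Lemma \ref{distance} and the construction of $v$, we have for $r>2r_0$
\begin{equation}\label{close}
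g=|G|+O(\kappa),\qquad\text{and}\qquad H+\Re F=G+O(\kappa)\ \text{ in }\Lambda_{1/3}.
\end{equation}
Part (a) of the next lemma contains Theorem \ref{thm2}(a).

\begin{lemma}\label{local}
There is an absolute constant $r_1$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] The points of $\cS$ and of $\Lambda_{1/4}\cap\supp\nu$ with $r\ge r_1$ satisfy $\delta\lesssim\log r$ and lie in $\Lambda_{1/8}$.
\item[\rm(b)] $H=-\sgn(x)h$ in $(\Lambda_{1/4}\setminus\overline{\Lambda_{1/8}})\cap\{r>r_1\}$.
\item[\rm(c)] For each $s$, the number of zeros of $Q$ with $r\le s$ is bounded in terms of $s$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ be a large constant, and take $r_1$ so large that $M\kappa\le1$ for $r\ge r_1$. Suppose $r(z_0)\ge r_1$ and $|F(z_0)|\ge M\kappa$. Then $|z_0|\ge d/2$. As $|F'|=|F|^{1-1/d}$, we have $|F'|\gtrsim M\kappa$ on $B(z_0,2)$. By \eqref{close}, $g$ has oscillation $O(\kappa)$ on $B(z_0,4)$. Parts (c) and (b) of Lemma \ref{tools}, with $P=Q/(F')^2$ and $f=1$, give
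\begin{equation}\label{Qlarge}
|Q|\ge\tfrac12|F'|^2\qquad\text{on }B(z_0,1).
\end{equation}
If $z_0\in\cS$, then Lemma \ref{tools}(a) gives $\mu_0(B(z_0,1))\gtrsim M\kappa$, while Lemma \ref{tools}(c) bounds this mass by $O(\kappa)$. For large $M$ this is a contradiction. So $|F|<M\kappa$ on $\cS\cap\{r\ge r_1\}$. There $g=\Re F$, hence $|G|\lesssim\kappa$, and \eqref{sizes} gives the claim. The same argument, with $H+\Re F$ in place of $g$, applies to $\nu$.

(b) In the left part of the region $v_1$ is much larger than $D$. So $u$ has colour $1$, and $H=h$. In the right part, which is connected, $u_1=-(h+H)/2$ is nonnegative, and it is harmonic by (a). This part contains points with $\Re F\le0$, and at such points $H>0$ by \eqref{close}. So $u_1$ vanishes identically there, and $H=-h$.

(c) On a disc of fixed radius around $a$ or $\bar a$, the function $h$ is bounded, by Lemma \ref{distance}. So is the subharmonic function $|Q|^{1/2}=|\nabla h|$, by Lemma \ref{tools}(c). By \eqref{Qlarge}, $|Q|\ge\frac12$ at the points of the two radial half-lines with $r=r_1$. Now apply Jensen's formula.
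\end{proof}

\section{Proof of Theorem \ref{thm2}(b)}\label{s4}

\subsection{Introduction}

From now on $\nu$ is restricted to $\Lambda_{1/4}\cap\{r>r_1\}$. Its support still contains all endpoints of arcs of $\cS$ with $r>r_1$. By Lemma \ref{local}(b), we can define a function on $\Omega\cap\{r>r_1\}$ by
\[
w=\begin{cases}H+\Re F-G&\text{in }\Lambda_{1/4},\\ -\sgn(x)h+\chi\Re F-G&\text{outside }\overline{\Lambda_{1/8}}.\end{cases}
\]
It satisfies
\begin{equation}\label{weq}
|w|\lesssim\kappa,\qquad\Delta w=-2\pi\nu+O(e^{-cr})\,\mathbf 1_{\Lambda_{1/2}\setminus\Lambda_{1/3}} .
\end{equation}
Outside $\Lambda_{1/2}$ we have $\sgn(x)w=g-|G|$, which is harmonic across $\Sigma$ and at infinity.

For $z\in\Lambda_{1/2}$ let $z_*$ be the orthogonal projection of $z$ on $J$. On $J$ we have $R^2=d^2-|z|^2\asymp br$, and we define
\begin{equation}\label{psi}
\psi=1-\log\rho-\frac{R^2}{2d},\qquad\Theta=\frac w\rho-\psi .
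\end{equation}
The function $\psi$ will be the obstacle. In this subsection and the next, $r$ is large, and $o(1)$ refers to $r\to\infty$, uniformly in $d$ and $k$.

Fix a large absolute constant $C_0$, and call a point of $J$ \emph{shallow} if $R^2\le C_0d\log r$. At the other points $\Theta\ge1$, by \eqref{weq}. If $z_*$ is shallow, then $b/d\lesssim(\log r)/r$. For $|z-z_*|\le r^{1/3}$ we then have
\[
\frac{F'}{F}=\frac dz=1+O\Big(\frac{\log r}{r}\Big),\qquad G=\rho x+o(\rho),\qquad\log|F(z_*)|=-\frac{R^2}{2d}+o(1),
\]
where $r,\rho,R$ are evaluated at $z_*$. Put $\zeta=\log(F/\rho)$, with $|\Im\zeta(z_*)|\le\pi$. Then $\zeta=z+\text{const}+o(1)$ in this disc, and
\begin{equation}\label{model0}
\frac{H(z)}\rho=\frac{w(z)}\rho-\psi(z_*)+\Re(1+\zeta-e^\zeta)+o(1).
\end{equation}

Consider a line $\Im\zeta=2\pi j$ with $|j|\le r^{1/4}$. By Lemma \ref{distance}, it has colour $1$ at $x=-\frac12\log^2r$ and colour $0$ at $x=\frac12\log^2r$. So it contains a zero $\xi_j$ of $H$ between these points. As $\Re(1+\zeta-e^\zeta)\le0$ on the line,
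\begin{equation}\label{lower}
w(\xi_j)/\rho\ge\psi(z_*)-o(1).
\end{equation}

\subsection{Lemmas on the local structure}

\begin{lemma}\label{small}
If $z_0\in\supp\nu$, then $|F(z_0)|\asymp\rho$ and the projection of $z_0$ is shallow. For every $z_0\in\Lambda_{1/8}$,
\begin{equation}\label{nusmall}
\nu(B(z_0,r^{1/8}))\lesssim\rho/\log r,
\end{equation}
and the oscillation of $w$ on $B(z_0,\log^2r)$ is $o(\rho)$.
\end{lemma}

\begin{proof}
Let $z_0\in\Lambda_{1/8}$. On $B(z_0,cr)$ the function $w$ is superharmonic and $O(\rho\log r)$. By Jensen's formula, the restriction $\nu_0$ of $\nu$ to $B(z_0,\sqrt r)$ has mass $O(\rho)$. The Riesz decomposition in that disc gives
\begin{equation}\label{riesz}
|\nabla(w-U^{\nu_0})|\lesssim\rho\,r^{-1/2}\log r\qquad\text{on }B(z_0,\sqrt r/2).
\end{equation}

Suppose now that $z_0\in\supp\nu$. We have $2\partial H=q-F'+2\partial w$. For fixed $M$ and large $r$, the mean of $|\nabla w|$ over $B(z_0,2M)$ is $O(\rho/M)$. Suppose that $|F'|\le\rho/M$ throughout this disc, or that $|F'|\ge M\rho$ throughout it. Lemma \ref{tools}(b), applied to $Q/q^2$ or to $Q/(F')^2$, then gives $|Q|\ge\rho^2/2$ on $B(z_0,M)$. By Lemma \ref{tools}(a), $\nu_0$ has mass at least $cM\rho$, which is false if $M$ is a large constant. So $|F'|\asymp\rho$ somewhere in the disc. It follows that $|z_0|\asymp d$, and that $|F|\asymp|F'|\asymp\rho$ in the whole disc.

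In particular $d-|z_0|\lesssim\log r$. With Lemma \ref{local}(a), this shows that the projection $z_*$ of $z_0$ is shallow. The mean value inequality gives $|\nabla H|=|Q|^{1/2}\lesssim\rho$ within distance $1$ of $\supp\nu$. Computing the flux of $H$ through a circle, we get for all centres $z$ near $z_0$
\begin{equation}\label{linear}
\nu(B(z,s))\lesssim\rho s\qquad(0<s\le1).
\end{equation}
As $z_0\in\supp\nu$ was arbitrary, this holds for every $z\in\Lambda_{1/4}$ with $r$ large, where $\rho=\rho(z)$.

Since $H(z_0)=0$, formula \eqref{model0} gives $w(z_0)/\rho\le\psi(z_*)+O(1)$. By \eqref{lower} and \eqref{riesz},
\[
U^{\nu_0}(z_0)-U^{\nu_0}(\xi_j)\le C\rho\qquad(|j|\le n:=r^{1/4}).
\]
We average this over $j$. As $\Im\xi_j=\Im z_0+2\pi j+O(1)$ and $|\xi_j-z_0|\lesssim n$, the average of $\log^+|\xi_j-s|$ is at least $\log\max(n,|s-z_0|)-C$ for every $s$. The remaining part $\log^+(1/|\xi_j-s|)$ of the kernel contributes $O(\rho)$, by \eqref{linear}. Therefore
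\[
\int\log^+\frac{n}{|s-z_0|}\,d\nu_0(s)\lesssim\rho,
\]
and so $\nu(B(z_0,r^{1/7}))\lesssim\rho/\log r$. This holds for all centres in $\supp\nu$, and it implies \eqref{nusmall} for arbitrary centres.

Finally we bound the oscillation of $U^{\nu_0}$ on $B(z_0,\log^2r)$. The part of $\nu_0$ in $B(z_0,r^{1/8})$ contributes $O(\rho\log\log r/\log r)$, by \eqref{nusmall} and \eqref{linear}. The potential of the rest has gradient $O(\rho r^{-1/8})$. Together with \eqref{riesz}, this proves the last assertion.
\end{proof}

\begin{lemma}\label{contact}
\begin{enumerate}
\item[\rm(a)] Near a shallow point $z_*$ we have
\begin{equation}\label{model}
H/\rho=\Theta(z_*)+\Re(1+\zeta-e^\zeta)+o(1),\qquad Q/\rho^2=(1-e^\zeta)^2+o(1).
\end{equation}
The first formula holds on $B(z_*,\log^2r)$, and the second for $\zeta$ in any fixed bounded set.
\item[\rm(b)] $\Theta\ge-o(1)$ on $J$.
\item[\rm(c)] If $z\in\supp\nu$, then $F(z)=\rho(z_*)(1+o(1))$ and $\Theta(z_*)=o(1)$.
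\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in (a) follows from \eqref{model0} and Lemma \ref{small}. The second follows from $2\partial H=q-F'+2\partial w$ and parts (c) and (b) of Lemma \ref{tools}. Part (b) follows from \eqref{lower} with $j=0$. In (c), $\zeta(z)$ is bounded by Lemma \ref{small}. If $e^{\zeta(z)}$ stayed away from $1$, then \eqref{model} and Lemma \ref{tools}(a) would contradict \eqref{nusmall}. So $e^{\zeta(z)}=1+o(1)$, and $H(z)=0$ gives $\Theta(z_*)=o(1)$.
\end{proof}

\subsection{The obstacle problem}

Let $z^\#$ be the mirror image of $z$ in the line $x=0$, and put
\[
\Xi(z)=\tfrac12\big(w(z)+w(z^\#)\big).
\]
Then $\Xi=w$ on $J$, and $\Xi$ tends to zero on $\Sigma$ and at infinity. By \eqref{weq} and Lemma \ref{contact}, $\Xi$ nearly solves the obstacle problem in $\Omega$ with obstacle $\rho\psi$ on $J$. We now write down exact solutions for a family of nearby obstacles.

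For $\frac34\le\alpha\le\frac54$ let $R_\alpha=\min(b,\sqrt{2\alpha d})$. The substitution $R=R_\alpha\cosh\sigma$ maps the half-strip $\Re\sigma>0$, $|\Im\sigma|<\pi/2$ onto the right half-plane slit along $(0,R_\alpha]$. Define
\begin{equation}\label{Phi}
\Phi_\alpha=1-\log m+(1-\alpha)\log R_1+\alpha(\log R-\sigma)-\frac{R_\alpha^2}{4d}(1+e^{-2\sigma}),\qquad\Xi_\alpha=\Re(q\Phi_\alpha).
\end{equation}
The function $\Phi_\alpha$ is real on $\Sigma$ and bounded at infinity, and $\Im\Phi_\alpha=O(1)$. Thus $\Xi_\alpha$ is continuous on $\Omega$, and it tends to zero on $\Sigma\setminus\{a,\bar a\}$ and at infinity. On $J$, direct substitution gives
\begin{equation}\label{onJ}
\Re\Phi_\alpha=\psi+(1-\alpha)\log\frac{R_1}{R}+\begin{cases}0,&R\le R_\alpha,\\ \alpha(\frac12\sinh2\sigma-\sigma),&R>R_\alpha.\end{cases}
\end{equation}
The second case occurs only if $R_\alpha^2=2\alpha d$.

On the upper side of the slit we have $\sigma=i\phi$ with $0<\phi<\pi/2$, and
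\[
\Im\frac{\Phi_\alpha}{R}=-\frac{\alpha\phi}{R_\alpha\cos\phi}+\frac{R_\alpha\sin\phi}{2d}.
\]
By the Cauchy--Riemann equations, the upward normal derivative of $\Re(\Phi_\alpha/R)$ in the $R$-plane is
\[
-\frac1{R_\alpha^2\sin\phi}\Big(\alpha\frac{\cos\phi+\phi\sin\phi}{\cos^2\phi}-\frac{R_\alpha^2}{2d}\cos\phi\Big)\le-\frac{\alpha\phi}{R^2},
\]
since $R_\alpha^2\le2\alpha d$. Hence $\Xi_\alpha$ is superharmonic in $\Omega$. Its Riesz measure is carried by $J\cap\{R\le R_\alpha\}$, where its density is at least
\begin{equation}\label{density}
\frac{\alpha\phi\,\rho\,|y|}{\pi R^2}.
\end{equation}

We also have $|\Phi_\alpha'(z)|\lesssim1/r$ for $x\ne0$. If $R_\alpha^2=2\alpha d$, this follows from $\Phi_\alpha'=-\alpha e^{-2\sigma}R'/R$. If $R_\alpha=b$, it follows from $d\sigma/dz=\pm1/R$ and $|R|\ge r$.

\begin{lemma}\label{obstacle}
Fix $\eta>0$. As $\ell\to\infty$, we have $\Xi=\Xi_1+o(\rho)$ uniformly on $\Lambda_{1/2}\cap\{|R|\ge\eta R_1\}$.
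\end{lemma}

\begin{proof}
Note that $R_1^2/b\asymp\ell$, so $r\gtrsim\eta^2\ell$ on the set in question. Fix $0<\eps\le\frac14$. We work in $\Omega\cap\{r>r_2\}$, where $r_2$ is large in terms of $\eps$, and $\ell$ is large in terms of $\eps$ and $r_2$.

Let $W=(4-\rho)\Re q$. Then $3\Re q\le W\le4\Re q$ and $\Delta W=-3|q'|^2\Re q/\rho\le0$. On $\Lambda_{1/2}\setminus\Lambda_{1/3}$ we have $-\Delta W\gtrsim r^{-3}$, so $\eps W$ absorbs the error term in \eqref{weq}. We claim that
\begin{equation}\label{squeeze}
\Xi_{1+\eps}-\eps W\le\Xi\le\Xi_{1-\eps}+\eps W .
\end{equation}

All these functions vanish on $\Sigma$ and at infinity. Consider the two circles $r=r_2$, and let constants depend on $r_2$ for the moment. On these circles $\Re q$ is comparable to the distance to $\Sigma$. Since $g-|G|$ is bounded and harmonic across $\Sigma$, we have $\Xi=O(\Re q)$. The bound on $\Phi_\alpha'$ gives $\Im\Phi_\alpha=O(\Re q)$. Hence
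\[
\frac{\Xi_\alpha}{\Re q}=\Re\Phi_\alpha-\frac{\Im q}{\Re q}\Im\Phi_\alpha=\frac{1-\alpha}{2}\log\ell+O(1).
\]
So \eqref{squeeze} holds on the circles when $\ell$ is large.

The function $\Xi-\Xi_{1-\eps}-\eps W$ is subharmonic outside $\supp\nu$ and its mirror image. At a point $z$ of either set we have $\delta\lesssim\log r$ and $\psi(z_*)=O(\log r)$. Lemmas \ref{small} and \ref{contact}(c) and the bound on $\Phi_\alpha'$ then give
\[
\frac{\Xi(z)}{\Re q(z)}\le\psi(z_*)+\eps,\qquad\frac{\Xi_{1-\eps}(z)}{\Re q(z)}\ge\Re\Phi_{1-\eps}(z_*)-\eps .
\]
Moreover $\Re\Phi_{1-\eps}-\psi\ge-\eps$ on $J$. Indeed, by \eqref{onJ} this difference is nonnegative for $R\le R_1$, and it is at least $\frac12\sigma^3-\eps\sigma$ for $R>R_1$. The maximum principle now gives the upper bound in \eqref{squeeze}.

The function $\Xi-\Xi_{1+\eps}+\eps W$ is superharmonic outside $J\cap\{R\le R_{1+\eps}\}$. On that set $\Xi\ge\rho(\psi-\eps)$ by Lemma \ref{contact}(b), and $\Xi_{1+\eps}\le\rho(\psi+\eps)$ by \eqref{onJ}. This gives the lower bound.

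Finally, $\log R-\sigma=\log(R_\alpha(1+e^{-2\sigma})/2)$. It follows that $\Phi_\alpha-\Phi_1\to0$ as $\alpha\to1$, uniformly in $d$, $k$ and $|R|\ge\eta R_1$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Suppose $z_*\in J$ and $R(z_*)\ge(1+\eta)\sqrt{2d}$. Then $r\gtrsim\ell$. By Lemma \ref{obstacle} and \eqref{onJ}, $\Theta(z_*)=\frac12\sinh2\sigma-\sigma+o(1)$ with $\cosh\sigma\ge1+\eta$. This is bounded away from zero. By Lemma \ref{contact}(c), no point of $\supp\nu$ projects to $z_*$, and hence no endpoint does.
\end{proof}

\section{Proof of Theorem \ref{thm2}(c)}\label{s5}

\subsection{Introduction}

Lemma \ref{obstacle} determines $\nu$ only in a weak sense, and this would allow its mass to sit in a few gaps. We have to show that $\nu$ has mass near every point $\omega_j$ in the range of Theorem \ref{thm2}(c). In this section $o(1)$ refers to $\ell\to\infty$, and constants may depend on $\eta$.

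Fix an index in this range, and shift the indices so that it becomes $0$. Put $\rho_0=\rho(z_0)$ and $x_0=\log\rho_0$. Then $r(z_0)\asymp\ell$. Choose an integer $L\asymp\ell$, small enough that $B(z_0,40L)$ lies in $\Lambda_{1/8}$ and that $\frac12\eta R_1\le|R|\le(1-\frac12\eta)R_1$ on it. In this disc $d/z=1+O(1/L)$, and $\Theta=o(1)$ on $J$ by Lemma \ref{obstacle}. For $|j|\le3L$ we have
\[
\omega_j=z_0+2\pi ij+x_0+O(1).
\]
By Lemma \ref{contact}(c), $\nu$ consists here of pieces $\nu_j$, each supported within distance $o(1)$ of $\omega_j$. Put $p_j=\nu_j(\mathbb C)/\rho_0$ for $|j|\le3L$, and $p_j=0$ otherwise. By \eqref{nusmall}, $\max_jp_j=o(1)$.

On $B(z_0,40L)$ we have $\Phi_1=-x_0+O(1)$, and so
\begin{equation}\label{Xibound}
\Xi+x_0\Re q=O(\rho_0).
\end{equation}
The Riesz measure of $\Xi$ is the mean of $\nu$ and its mirror image. Thus \eqref{Xibound} gives $\sum_jp_j\lesssim1$. Next we test $\Delta(\Xi-\Xi_1)$ against smooth functions at scale $L$. By Lemma \ref{obstacle} and \eqref{density}, there is $c_1>0$ such that
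\begin{equation}\label{weak}
\sum_jp_j\,\varphi(j/L)\ge c_1\int\varphi-o(1)
\end{equation}
for every fixed smooth $\varphi\ge0$ supported in $(-1,1)$.

\subsection{Reduction to a discrete problem}

For $n\in\mathbb Z$ put $K(n)=\log L+c_2-\sum_{l=1}^{|n|}(l-\frac12)^{-1}$. The absolute constant $c_2$ is chosen so that $K(n)=\log\frac{L}{2\pi|n|}+O(n^{-2})$ for $n\ne0$.

\begin{lemma}\label{discrete}
There is a smooth function $\vartheta$ on $[-L,L]$, with $|\vartheta^{(n)}|\lesssim L^{-n}$ for $0\le n\le3$, such that the numbers
\[
\Psi_j=\vartheta(j)+(K*p)(j),\qquad|j|\le L,
\]
are $o(1)$ and satisfy
\begin{equation}\label{compl}
\Psi_j\ge-\beta(p_j)-Ce_j\quad\text{for all }j,\qquad\Psi_j\le-\beta(p_j)+Ce_j\quad\text{if }p_j>0 .
\end{equation}
Here, with some $\eps_L=o(1)$,
\[
e_j=\frac1L+\sum_i\frac{p_i}{(1+|i-j|)^2}+\eps_L\sum_i\frac{p_i}{1+|i-j|}.
\]
\end{lemma}

\begin{proof}
Let $U(z)=\sum_{|j|\le3L}\int\log(L/|z-s|)\,d\nu_j(s)$. Then $w_1=w-U$ is harmonic on $B(z_0,18L)$, and the mean of $|U|$ over this disc is $O(\rho_0)$. Let $w_2(z)=\frac12(w_1(z)+w_1(z^\#))$. By \eqref{weq}, \eqref{Xibound} and the mean value property,
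\begin{equation}\label{wh}
w_1=O(\rho_0\log L),\qquad w_2+x_0\Re q=O(\rho_0)\qquad\text{on }B(z_0,16L).
\end{equation}
Let $A$ be analytic with $\Re A=G+w_1$, so that $H=\Re(A-F)+U$. On $B(z_0,15L)$ we have $A'=q(1+O(L^{-1}\log L))$ and $A''/A'=O(1/L)$.

Take the branch of $\log(F'/A')$ that is $o(1)$ at $\omega_0$. Its derivative is $1+O(1/L)$. So the equation $\log(F'/A')(Z)=2\pi it$ defines an analytic function $Z(t)$ for complex $|t|\le2L$. With $\hat z(t)=z_0+2\pi it$, we have
\begin{equation}\label{Z}
Z(t)=\hat z(t)+x_0+O(1),\qquad Z'(t)=2\pi i+O(1/L),\qquad Z(j)=\omega_j+o(1).
\end{equation}
For real $t$ put
\[
\vartheta(t)=\rho_0^{-1}\Re\big(A(Z)-ZA'(Z)/d\big),\qquad Z=Z(t).
\]
Since $F=zF'/d$, the number $\rho_0\vartheta(j)$ is the value of $\Re(A-F)$ at its critical point $Z(j)$.

For complex $t$, the analytic function $A(Z)-ZA'(Z)/d-A(\hat z)-x_0q(\hat z)$ is $O(\rho_0)$, by \eqref{Z} and $x_0=O(\log L)$. For real $t$ we have $\Re A(\hat z)=w_2(\hat z)$. By \eqref{wh}, $\vartheta$ is therefore the restriction of a bounded harmonic function on $|t|<2L$. This gives the bounds on its derivatives.

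Now fix $|j|\le L$, and let $M_j=\sum_ip_i/(1+|i-j|)$. Then $M_j=o(1)$, since $\max p_i=o(1)$ and $\sum p_i\lesssim1$. The function $(H-U^{\nu_j})/\rho_0$ is harmonic on $B(Z(j),2)$. Its gradient differs from that of $\Re(A-F)/\rho_0$ by $O(M_j)$. So it has a nondegenerate critical point within distance $O(M_j)$ of $Z(j)$, and its critical value $\Theta_j$ differs from its value at $Z(j)$ by $O(M_j^2)$. For $i\ne j$ and $s\in\supp\nu_i$, \eqref{Z} and the position of $\omega_i$ give
\[
\log|Z(j)-s|=\log(2\pi|i-j|)+O(1/L)+o(1)/|i-j| .
\]
Hence $\Theta_j=\Psi_j+O(e_j)$.

If $p_j>0$, then $\Theta_j=-\beta(p_j)+O(p_j)$ by Lemma \ref{saddle}. If $p_j=0$, then $\Theta_j=o(1)$ by \eqref{model}, and we claim that $\Theta_j\ge0$. By \eqref{model}, outside a small disc around $\omega_j$ we have $H<0$ on the part $|x|\le\frac12\log^2r$ of the ray through $\omega_j$. This part has colour $1$ on the left of the disc and colour $0$ on the right. If the saddle value $\Theta_j$ were negative, the two sides would be connected within $\{H<0\}$ through the saddle point. That is impossible, as a connected subset of $\{H<0\}$ has only one colour. The lemma follows.
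\end{proof}

\subsection{Lemma on the opening of the gaps}

\begin{lemma}\label{open}
If $\ell$ is large enough, then $p_0>0$.
\end{lemma}

\begin{proof}
We use the operator
\[
\mathcal Lf(j)=\frac1{\pi^2}\sum_{n\ne0}\frac{f(j)-f(j+n)}{n^2-\frac14}=-\frac1{\pi^2}\sum_{n\in\mathbb Z}\frac{f(j+n+1)-f(j+n)}{n+\frac12}.
\]
By the first expression, $\mathcal Lf\ge0$ at a global maximum of $f$, and $\mathcal Lf\le0$ at a global minimum. Since $K(n+1)-K(n)=-1/(n+\frac12)$, the second expression gives
\[
\mathcal LK(j)=\frac1{\pi^2}\sum_n\frac1{(n+\frac12)(n+j+\frac12)}=\begin{cases}1,&j=0,\\0,&j\ne0.\end{cases}
\]

Extend $\Psi$ by zero outside $[-L,L]$. Then $\Psi-K*p$ equals $\vartheta$ on $[-L,L]$ and $-K*p$ outside, and $\sum_{|i|>L}|(K*p)(i)|/i^2\lesssim1/L$. It follows that, for $|j|\le L/2$,
\begin{equation}\label{LPsi}
\mathcal L\Psi(j)=p_j-\varpi_j/L,\qquad\text{where }|\varpi_j|\lesssim1,\quad|\varpi_{j+1}-\varpi_j|\lesssim1/L .
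\end{equation}
Let $\varphi$ be a fixed smooth function supported in $(-\frac12,\frac12)$. The operator $\mathcal L$ is symmetric, $\mathcal L[\varphi(\cdot/L)]=O(1/L)$, and $\Psi=o(1)$. So $\sum_j\varphi(j/L)\mathcal L\Psi(j)=o(1)$. With \eqref{weak} and the Lipschitz bound in \eqref{LPsi}, this gives
\begin{equation}\label{positive}
\varpi_j\ge c_1/2\qquad(|j|\le L/3).
\end{equation}

Put $\eps=\max|\Psi_j|+1/L$, so that $\eps=o(1)$. Given $j_0$ and $n\ge1$, we use the test function
\[
\varphi_j=3\eps\min\big(1,(j-j_0)^2/n^2\big).
\]
The minimum of $\Psi+\varphi$ and the maximum of $\Psi-\varphi$ are attained at points with $|j-j_0|\le\sqrt{2/3}\,n$. At such points $|\mathcal L\varphi(j)|\lesssim\eps/n$.

\emph{Step 1: $p_j\lesssim1/L$ for $|j|\le L/3$.} Let $j_0$ maximize $p_j(L/2-|j|)$ over $|j|\le L/2$. Put $P=p_{j_0}$ and $n=(L/2-|j_0|)/4$. It suffices to bound $Pn$, so suppose that $Pn\to\infty$ along a sequence.

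We have $p_i\le2P$ for $|i-j_0|\le2n$. For $|j-j_0|\le n$, split the sums in $e_j$ at $|i-j|=1/P$ and use $\sum p_i\lesssim1$. This gives $e_j\lesssim P+\eps_LP\log(1/P)=o(\beta(P))$. Let $j$ minimize $\Psi+\varphi$. By \eqref{LPsi}, $p_j\lesssim1/n=o(P)$, and so $\beta(p_j)=o(\beta(P))$. Now \eqref{compl} gives
\[
-\beta(P)+o(\beta(P))\ge\Psi_{j_0}\ge\Psi_j\ge-o(\beta(P)),
\]
which is a contradiction.

\emph{Step 2: conclusion.} By Step 1, $e_j=o(L^{-1}\log L)$ for $|j|\le L/4$. Take $j_0=0$ and $n=L/4$, and let $j$ maximize $\Psi-\varphi$. By \eqref{LPsi} and \eqref{positive}, $p_j\ge c_1/(4L)$. So \eqref{compl} gives
\[
\Psi_0\le\Psi_j\le-cL^{-1}\log L .
\]
If $p_0$ were zero, \eqref{compl} would give $\Psi_0\ge-o(L^{-1}\log L)$. Hence $p_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(c)]
By \eqref{model}, $Q$ has exactly two zeros within distance $1$ of $\omega_0$, and they are within distance $o(1)$. By Lemmas \ref{open} and \ref{saddle} they are simple, so they are endpoints of arcs of $\cS$. The same holds at $\omega_1$, as we may replace $\eta$ by $\eta/2$.

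Away from the points $\omega_j$, the function $H/\rho_0$ is harmonic. For bounded $\zeta$ it converges there, with its derivatives, to $\Re(1+\zeta-e^\zeta)=\log|\xi e^{1-\xi}|$, where $\xi=e^\zeta=F/\rho_0$. The zero set of this limit consists of the Szeg\H{o} curve and two unbounded branches. The arcs of $\{H=0\}$ that approach the Szeg\H{o} curve separate colours $1$ and $2$, so they belong to $\cS$. The other arcs separate colours $0$ and $2$. Thus exactly two arcs of $\cS$ enter a small disc around $\omega_0$, and one of them comes from a small disc around $\omega_1$.

The two endpoints near $\omega_0$ cannot be joined by $\cS$ inside the disc, since they are already joined by $\supp\nu_0$ and $\{h=0\}$ contains no closed curve. So each entering arc stops at one of them. The same is true at $\omega_1$, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s6}

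\subsection{Lemma for small $k$}

So far $k$ has been large. The remaining cases are covered by a direct argument.

\begin{lemma}\label{crude}
For all $d$ and $k$ we have $N(d,k)\lesssim k$.
\end{lemma}

\begin{proof}
Consider the contour made of the arc $|z|=d$, $|\arg z|\le\theta$, and the radial half-lines from its ends. At a point of it with $|z|=d+s$ we have $\frac12\Re V\ge s/b-1$. For two of its points, therefore,
\[
-\log|z-z'|+\tfrac12\Re V(z)+\tfrac12\Re V(z')\ge-\log(2\pi k+s+s')+\frac{s+s'}{b}-2\ge-\log(Ck).
\]
By maximality, $\mathcal E(\Gamma)\ge-\log(Ck)$. The coefficient of $z^{-2}$ in the expansion of $Q$ at infinity is zero, which means that $\int V\,d\mu_\Gamma=1/d$. Hence $\lambda=\mathcal E(\Gamma)-1/(2d)$. By \eqref{gh}, the compact set $E=\{g\le2\}$ has capacity at most $e^{2/m-\lambda}\lesssim k$.

We claim that $\{h<0\}$ has $O(k)$ components. Each component is unbounded, since $h$ is superharmonic. Near infinity the set consists of $d$ pieces, one for each complementary sector. So we may assume that $d/k$ is large. Contractions do not increase capacity, and a subset of a line or a circle has length at most a constant times its capacity. It follows that some circle $|z|=s$ with $d/2\le s\le d$ misses $E$. It follows also that the radial projection of $E\cap\{|z|\ge s\}$ on this circle has length $O(k)$. So all but $O(k)$ of the complementary sectors contain a radial half-line that starts on the circle and misses $E$. On the circle and on these half-lines $h=\Re F-g<0$. This proves the claim.

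Form a planar graph whose vertices are the components of $\{h<0\}$. On each arc of $\cS$ choose a point with $Q\ne0$, and draw an edge through it between the two adjacent components. These have different colours, so there are no loops.

There are no multiple edges either. Two edges with the same ends would give a Jordan curve on which $h\le0$, and which crosses $\Gamma$ exactly twice, in different arcs of $\cS$. It would enclose a point of $\Gamma\setminus\cS$, and hence points with $h>0$. This contradicts the subharmonicity of $u_0$. A simple planar graph has at most three times as many edges as vertices, and the lemma follows.
\end{proof}

\subsection{Counting the arcs}

\begin{proof}[Proof of Theorem \ref{thm1}]
(b) The arcs of $\cS$ have $2N(d,k)$ endpoints. Fix a large absolute constant $r_3$. By Lemma \ref{local}(c), only $O(1)$ endpoints have $r\le r_3$. By Lemma \ref{contact}(c), every other endpoint is close to one of the points $\omega_j$. By \eqref{model} and Rouch\'e's theorem, at most two are close to the same $\omega_j$. By Theorem \ref{thm2}, for fixed $\eta$ and large $\ell$, there are exactly two if $\eta R_1\le R(z_j)\le(1-\eta)R_1$, and there are none if $R(z_j)\ge(1+2\eta)R_1$.

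Consecutive points $z_j$ are at distance $2\pi(1+O(\theta^2))$, and $\theta\le\pi/\ell$. The set $J\cap\{R\le s\}$ has length $2\big(b-\sqrt{(b^2-s^2)_+}\big)$. Since $R_1^2/b\asymp\ell$, the indices in neither of the two ranges above number $O(\sqrt\eta\,\ell+1)$. Letting first $\ell\to\infty$ and then $\eta\to0$, we obtain
\[
N(d,k)=(1+o(1))\,\frac b\pi\,f\Big(\frac{2d}{b^2}\Big),\qquad f(s)=1-\sqrt{(1-s)_+}\,.
\]
Here we used that $f(s)\asymp\min(s,1)$, so that the main term is comparable to $\ell$. Now $b=\pi k(1+O(\theta^2))$, and $\log f(s)$ is a uniformly continuous function of $\log s$. So $b$ may be replaced by $\pi k$, which gives \eqref{law}.

(a) By (b), the assertion holds when $\ell$ exceeds some constant $\ell_0$. For $\ell\le\ell_0$ the lower bound follows from $N\ge1$, and we have to show that $N$ is bounded. If $k\le\max(k_0,\ell_0)$, this is Lemma \ref{crude}. Otherwise $d/k\le\ell_0$. By Lemma \ref{small}, an endpoint with large $r$ has a shallow projection, so $r\lesssim(d/k)\log r$. Thus $r$ is bounded at all endpoints, and Lemma \ref{local}(c) applies.

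(c) The main term in \eqref{law} equals $k$ for $k\le\sqrt{2d}/\pi$ and decreases for larger $k$. The upper bound now follows from (a) and (b). The lower bound follows from (b) with $k=\lfloor\sqrt{2d}/\pi\rfloor$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMM} G. \'Alvarez, L. Mart\'inez Alonso and E. Medina, Determination of $S$-curves with applications to the theory of nonhermitian orthogonal polynomials, J. Stat. Mech. (2013), P06006.

\bibitem{Ber} M. Bertola, Boutroux curves with external field: equilibrium measures without a variational problem, Anal. Math. Phys. 1 (2011), 167--211.

\bibitem{BBGMT} M. Bertola, P. Bleher, R. Gharakhloo, K. T-R McLaughlin and A. Tovbis, Openness of regular regimes of complex random matrix models, arXiv:2203.11348.

\bibitem{BM} M. Bertola and M. Y. Mo, Commuting difference operators, spinor bundles and the asymptotics of orthogonal polynomials with respect to varying complex weights, Adv. Math. 220 (2009), 154--218.

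\bibitem{BT} M. Bertola and A. Tovbis, Asymptotics of orthogonal polynomials with complex varying quartic weight: global structure, critical point behavior and the first Painlev\'e equation, Constr. Approx. 41 (2015), 529--587.

\bibitem{Beu} A. Beurling, \'Etudes sur un probl\`eme de majoration, Thesis, Uppsala, 1933.

\bibitem{BDY} P. Bleher, A. Dea\~no and M. Yattselev, Topological expansion in the complex cubic log-gas model: one-cut case, J. Stat. Phys. 166 (2017), 784--827.

\bibitem{BGM} P. Bleher, R. Gharakhloo and K. T-R McLaughlin, Phase diagram and topological expansion in the complex quartic random matrix model, Comm. Pure Appl. Math. 77 (2024).

\bibitem{CTV} M. Conti, S. Terracini and G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, Indiana Univ. Math. J. 54 (2005), 779--815.

\bibitem{DH} A. Dea\~no and D. Huybrechs, Complex Gaussian quadrature of oscillatory integrals, Numer. Math. 112 (2009), 197--219.

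\bibitem{DHK} A. Dea\~no, D. Huybrechs and A. B. J. Kuijlaars, Asymptotic zero distribution of complex orthogonal polynomials associated with Gaussian quadrature, J. Approx. Theory 162 (2010), 2202--2224.

\bibitem{GR} A. A. Gonchar and E. A. Rakhmanov, Equilibrium distributions and degree of rational approximation of analytic functions, Math. USSR Sb. 62 (1989), 305--348.

\bibitem{GS} M. Gromov and R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, Publ. Math. IH\'ES 76 (1992), 165--246.

\bibitem{GKL} A. Guionnet, K. Kozlowski and A. Little, Asymptotic expansion of the partition function for $\beta$-ensembles with complex potentials, arXiv:2411.10610.

\bibitem{GW} S. Gupta and M. Wolf, Quadratic differentials, half-plane structures, and harmonic maps to graphs, arXiv:1505.02939.

\bibitem{HKL} D. Huybrechs, A. B. J. Kuijlaars and N. Lejon, Zero distribution of complex orthogonal polynomials with respect to exponential weights, J. Approx. Theory 184 (2014), 28--54; arXiv:1312.4376.

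\bibitem{KM} A. B. J. Kuijlaars and K. T-R McLaughlin, Riemann--Hilbert analysis for Laguerre polynomials with large negative parameter, Comput. Methods Funct. Theory 1 (2001), 205--233.

\bibitem{KS} A. B. J. Kuijlaars and G. L. F. Silva, $S$-curves in polynomial external fields, J. Approx. Theory 191 (2015), 1--37; arXiv:1311.7026.

\bibitem{NRS} D. A. Nicks, P. J. Rippon and G. M. Stallard, Iterating the minimum modulus: functions of order half, minimal type, arXiv:2102.02158.

\bibitem{Rak} E. A. Rakhmanov, Orthogonal polynomials and $S$-curves, Contemp. Math. 578 (2012), 195--239.

\bibitem{Ran} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\bibitem{Sze} G. Szeg\H{o}, \"Uber eine Eigenschaft der Exponentialreihe, Sitzungsber. Berl. Math. Ges. 23 (1924), 50--64.

\end{thebibliography}
\end{document}
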